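\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sW}{\mathsf{W}}
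\newcommand{\ehat}{\widehat{\mathsf{e}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\Zl}{Z_{\text{1-loop}}}
\newcommand{\abox}{\overline{\Box}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\JK}{JK}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sh}{sh}
\title{Wall-crossing and Moyal products for monopole bubbling indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the two conjectures of Hayashi, Okuda and Yoshida on 't~Hooft
operators in four-dimensional $\mathcal N=2$ $U(N)$ gauge theory. For any
number of operators, in every screening sector and every Fayet--Iliopoulos
chamber, the Jeffrey--Kirwan residue of the monopole bubbling quiver equals
the corresponding coefficient of an ordered Moyal product. The result holds
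for all minuscule charges and any number of flavors. For minimal operators
and at most $2N$ flavors we compute the jump across every wall, and in the
conformal theory we determine exactly when it is non-zero. We also prove the
Moyal product formula for all powers of the minimal operator in $SO(N)$ and
$USp(N)$ gauge theories.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General motivation}

\subsubsection{}

An 't~Hooft operator inserts a Dirac monopole of magnetic charge $B$ along a
line in a four-dimensional gauge theory. In an $\mathcal N=2$ theory on
$S^1\times\bR^3$, supersymmetric localization \cite{IOT} expresses its
expectation value as a finite sum
\[ \vev{T_B}=\sum_v e^{v\cdot b}\,\Zl(v)\,Z_{\mathrm{mono}}(B,v) \]
over cocharacters $v$ of the gauge group. The factor $\Zl(v)$ is an explicit
product. The difficult factor is $Z_{\mathrm{mono}}(B,v)$, which accounts for
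{\it monopole bubbling}: smooth monopoles collapse onto the line and screen
its charge from $B$ to $v$.

Brennan, Dey and Moore \cite{BDM1,BDM2} identified these factors with Witten
indices of quiver quantum mechanics. Such an index is a Jeffrey--Kirwan (JK)
residue \cite{JK,HKY}. It depends on a stability parameter $\zeta$, called
the Fayet--Iliopoulos (FI) parameter, and it can jump when $\zeta$ crosses a
wall.

\subsubsection{}\label{sec:conjectures}

The group $U(N)$ has two minimal 't~Hooft operators, $T_\Box$ and
$T_{\abox}$. For a product of such operators placed along an axis, the FI
parameters are the differences of their positions, so an FI chamber is an
ordering of the operators. On the other hand, the expectation value of an
ordered product should be the Moyal product of the individual expectation
values \cite{IOT}. This led Hayashi, Okuda and Yoshida \cite[\S1]{HOY1} to
conjecture that:
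\begin{enumerate}[label=(\roman*)]
\item the Witten indices equal the bubbling factors of the ordered Moyal
  product;
\item the indices can jump only at walls where a $T_\Box$ passes a
  $T_{\abox}$.
\end{enumerate}
They verified both statements for two and three operators. The case of one
$T_\Box$ and one $T_{\abox}$ was also observed by Assel and Sciarappa
\cite{AS}. The three-dimensional analogue was studied by Okuda and Yoshida
\cite{OY} and by Assel, Cremonesi and Renwick \cite{ACR}, who treat all powers
of a single minimal operator. An analogue for orthogonal and symplectic gauge
groups was tested at low charge in \cite{HOY2}.

In this paper we prove (i) and (ii) in general, together with the analogue of
(i) for the other classical groups. As in \cite{HOY1}, ``Witten index'' means
the JK residue, so these are identities between explicit meromorphic
functions.

\subsubsection{}

Evaluating the residues directly is hard for three reasons. The contributing
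poles change with the chamber. Many of them are degenerate, in the sense that
more polar hyperplanes meet than there are variables. Finally, for the
orthogonal and symplectic groups, one node of the quiver has no FI parameter
at all.

We deal with the last two problems by evaluating each local residue on a
union of flag manifolds, following Martin's abelianization argument
\cite{Martin}. This turns the index into a sum over fixed points; see
\cite{Martens,Ontani} for related formulas. We deal with the first problem
using the reflection functors of \cite{Maffei,Nakajima03}. They show that, in
every chamber, the weights at a fixed point are read off from the edges that
certain walks on $\bZ$ traverse more than once. The same edges govern the
cancellations in a Moyal product, and the conjectured identity then holds
term by term.

\subsubsection{}

Parts of this picture are familiar in geometric representation theory. Type A
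quiver varieties are convolution varieties over slices in the affine
Grassmannian \cite{MV}, their fixed points are indexed by $0$--$1$ matrices
\cite{RS}, and tangent weights on resolved slices are described by walks
\cite{Danilenko}. The conjectures require, in addition, the weights of the
tautological bundle carrying the matter fields in an arbitrary chamber, since
this bundle is the source of the wall-crossing. We compute all of these
weights directly.

\subsection{The geometric setting}

\subsubsection{}\label{sec:parameters}

Let $H$ be $U(N)$, $SO(N)$ or $USp(N)$, of rank $n$, and let $(e_j)_{j\in\cI}$
be the weights of its $N$-dimensional representation. Fix parameters
$a,b\in\bC^n$ and $\epsilon\in\bC$, and write
\[ a_j\coloneqq e_j\cdot a,\qquad q\coloneqq e^\epsilon,\qquad
   \sh(x)\coloneqq 2\sinh(x/2). \]
The matter content is encoded in an arbitrary Laurent polynomial $P(z)$. For
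$U(N)$ with an even number $N_F$ of flavors, of masses $m_f$, it is
\begin{equation}\label{eq:P}
  P(e^x)=\prod_{f=1}^{N_F}\sh(x-m_f).
\end{equation}
For odd $N_F$ one includes a Chern--Simons factor $e^{\pm x/2}$. For the other
groups one takes $P(z)=\prod_f(e^{m_f/2}-e^{-m_f/2}z)$, possibly multiplied by
$z$.

\subsubsection{}

\begin{definition}[\cite{IOT}]
For a weight $\lambda$, a cocharacter $v$ and a function $f$, let
\[ \Lambda_{\lambda,f}(v;a)\coloneqq\prod_{k=0}^{|\lambda\cdot v|-1}
   f\big(\lambda\cdot a+(|\lambda\cdot v|-1-2k)\epsilon\big). \]
The {\it one-loop factor} is
\[ \Zl(v;a)\coloneqq\prod_{\alpha}\Lambda_{\alpha,f_1}(v;a)
   \prod_{j\in\cI}\Lambda_{e_j,f_2}(v;a), \]
where $\alpha$ runs over the roots of $H$, and
$f_1(x)=\sh(x+\epsilon)^{-1/2}$ and $f_2(x)=P(e^x)^{1/2}$. We fix branches of
$f_1$ and $f_2$; the choice will not matter. The {\it Moyal product} is the
associative product given by
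\begin{equation}\label{eq:moyal}
  \big(e^{v\cdot b}f(a)\big)*\big(e^{w\cdot b}g(a)\big)
  \coloneqq e^{(v+w)\cdot b}f(a+\epsilon w)\,g(a-\epsilon v).
\end{equation}
\end{definition}

\subsubsection{}\label{sec:quiver}

Until \S\ref{sec:applications}, take $H=U(N)$. For $|r|\le N$, let
$\Omega_r\subset\bZ^N$ be the set of vectors with $|r|$ entries equal to the
sign of $r$ and all other entries zero. The {\it minuscule operators} have
expectation values
\[ \vev{T_r}\coloneqq\sum_{w\in\Omega_r}e^{w\cdot b}\,\Zl(w). \]
The minimal operators are $T_\Box=T_1$ and $T_{\abox}=T_{-1}$.

Consider $\ell$ such operators, of charges $r_1,\ldots,r_\ell$, labeled so
that $r_t\le0$ for $t\le\ell_-$ and $r_t\ge0$ for $t>\ell_-$. A {\it sector}
is a vector $v\in\bZ^N$ with $\sum_iv_i=\sum_tr_t$. Put
$p_i\coloneqq\ell_-+v_i$, and put $\nu_t\coloneqq r_t+N$ for $t\le\ell_-$ and
$\nu_t\coloneqq r_t$ for $t>\ell_-$. The brane construction of
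\cite{BDM1,HOY1} produces a framed quiver of type $A_{\ell-1}$, in which
\begin{equation}\label{eq:ranks}
  \dim V_k=\sum_i\min(k,p_i)-\sum_{t\le k}\nu_t,
\end{equation}
and the framing space $W_k$ has one basis vector, of weight $e^{a_i}$, for
each $i$ with $p_i=k$. In particular $V_0=V_\ell=0$. Set
\[ \sG\coloneqq\prod_{k=1}^{\ell-1}\GL(V_k),\qquad
   R\coloneqq\bigoplus_{k=1}^{\ell-1}T^*\Hom(V_k,V_{k+1})\oplus T^*\Hom(W_k,V_k). \]
The flavors couple to the single node $V_F\coloneqq V_{\ell_-}$.

\subsubsection{}\label{def:index}

\begin{definition}
Place the operators at distinct points $s_1,\ldots,s_\ell\in\bR$, and let
$\zeta$ be the real character of $\sG$ with components
$\zeta_k\coloneqq s_{k+1}-s_k$. For $g$ in a maximal torus $\sT\subset\sG$,
let $\hat g\coloneqq(g,e^a,q)$ act on $R$, with $q$ acting as a scalar, and
define
\begin{equation}\label{eq:integrand}
  I(g)\coloneqq\det P(g|_{V_F})\cdot
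  \frac{\det_{\fg/\ft}(1-g^{-1})\cdot q^{\dim\fg}\det_{\fg}(1-q^{-2}g^{-1})}
       {q^{\frac12\dim R}\det_R(1-\hat g^{-1})}.
\end{equation}
The {\it Witten index} is
\begin{equation}\label{eq:index}
  Z^s(v)\coloneqq\frac1{|\sW|}\sum_{g\in\sT}\JK_{g,\eta}I,
\end{equation}
where $\sW$ is the Weyl group, $\eta$ is a generic vector sufficiently close
to $\zeta$, and $\JK_{g,\eta}$ is the JK residue at $g$ (see
\S\ref{sec:JK}). If some $p_i$ lies outside $[0,\ell]$ or some
dimension \eqref{eq:ranks} is negative, we set $Z^s(v)\coloneqq0$.
\end{definition}

For $g=e^\phi$, \eqref{eq:integrand} is the usual product of one-loop
determinants. Each node contributes
$\prod_{i\ne j}\sh(\phi_i-\phi_j)\prod_{i,j}\sh(\phi_i-\phi_j+2\epsilon)$, and
each hypermultiplet of weight $\rho$ contributes
$\sh(\rho+\epsilon)^{-1}\sh(-\rho+\epsilon)^{-1}$.

\subsubsection{}\label{ex:basic}

\begin{example}
For $(r_1,r_2)=(-1,1)$ and $v=0$, we have $\sG=\bC^\times$ and
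\begin{equation}\label{eq:basic}
  I(z)=\frac{(q-q^{-1})P(z)}{\prod_{i=1}^N(q+q^{-1}-ze^{-a_i}-z^{-1}e^{a_i})}.
\end{equation}
For $\zeta>0$, the index is the sum of the residues of $I(z)\,dz/z$ at
$z=q^{-1}e^{a_i}$. For $\zeta<0$, it is minus the sum of the residues at
$z=qe^{a_i}$.
\end{example}

\subsection{Summary of main results}

\subsubsection{}\label{def:walks}

\begin{definition}
Order the labels $1,\ldots,\ell$ by decreasing position, so that $u$ comes
{\it after} $t$ if $s_u<s_t$. Integers $\delta=(\delta_1,\ldots,\delta_\ell)$,
taken in this order, are the steps of a walk on $\bZ$ from $0$ to
$d\coloneqq\sum_t\delta_t$. Let $n_y(\delta)$ be half the number of times this
walk traverses the edge $[y,y+1]$, rounded down, and let
\[ \chi(\delta)\coloneqq\sum_{y\in\bZ}n_y(\delta)\,q^{d-2y-1}. \]
For cocharacters $w=(w_1,\ldots,w_\ell)$ with sum $v$, write $\lambda\cdot w$
for the sequence $(\lambda\cdot w_t)_t$, and set
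\begin{equation}\label{eq:Zw}
  Z(w)\coloneqq
  \frac{\prod_{j\in\cI}\prod_yP\big(e^{a_j}q^{e_j\cdot v-2y-1}\big)^{n_y(e_j\cdot w)}}
       {\prod_\alpha\prod_y\sh\big(\alpha\cdot a+(\alpha\cdot v-2y)\epsilon\big)^{n_y(\alpha\cdot w)}}.
\end{equation}
\end{definition}

\subsubsection{}\label{thm:main}

\begin{theorem}[Moyal product formula]
Let $\pi$ be the permutation with $s_{\pi(1)}>\cdots>s_{\pi(\ell)}$. Then, for
any charges $r_t$ and any $P$,
\begin{equation}\label{eq:main}
  \vev{T_{r_{\pi(1)}}}*\cdots*\vev{T_{r_{\pi(\ell)}}}
  =\sum_ve^{v\cdot b}\,\Zl(v)\,Z^s(v).
\end{equation}
Explicitly,
\begin{equation}\label{eq:explicit}
  Z^s(v)=\sum_{\substack{w_t\in\Omega_{r_t}\\ w_1+\cdots+w_\ell=v}}Z(w).
\end{equation}
\end{theorem}

The case $r_t=\pm1$ is conjecture (i) of \S\ref{sec:conjectures}. Note that
the theorem includes the statement that $Z^s(v)$ depends only on the ordering
of the $s_t$, although the JK chambers are in general much smaller than the FI
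chambers.

\subsubsection{}\label{thm:wcf}

\begin{theorem}[Wall-crossing formula]
Suppose that all $r_t=\pm1$, and that the orderings $s^+$ and $s^-$ differ by
exchanging two adjacent operators.
\begin{enumerate}[label=(\roman*)]
\item If the two operators are of the same type, then $Z^{s^+}(v)=Z^{s^-}(v)$.
\item Suppose that they are of different types, with $T_\Box$ first in $s^+$,
  and that $P(z)=\sum_{|j|\le N}P_jz^j$. Then
  \begin{equation}\label{eq:wcf}
    Z^{s^+}(v)-Z^{s^-}(v)=(-1)^N(q-q^{-1})
    \big(P_Nq^{D}e^{\sum a_i}-P_{-N}q^{-D}e^{-\sum a_i}\big)\,Z'(v).
  \end{equation}
  Here $Z'(v)$ is the index for the remaining $\ell-2$ operators, and $D$ is
  the sum of the $r_t$ after the exchanged pair minus the sum of those before
  it.
\item In the situation of (ii), let $P$ be \eqref{eq:P} with $N_F=2N$. Then
  the jump is non-zero, as a function of $a$, $m$ and $\epsilon$, if and only
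  if $\sum_i|v_i|<\ell$.
\end{enumerate}
\end{theorem}

Part (i) is conjecture (ii) of \S\ref{sec:conjectures}. Hayashi, Okuda and
Yoshida noticed that only some sectors jump, and part (iii) identifies them.
Since $\dim V_F=\frac12(\ell-\sum_i|v_i|)$, they are the sectors in which the
node coupled to the flavors has positive rank.

\subsubsection{}

\begin{remark}
The proof of Theorem~\ref{thm:main} can also be read additively, with
eigenvalues of Lie algebra elements in place of eigenvalues of group elements.
It then gives the same statement with $\sh(x)$ replaced by $x$ and $P(e^x)$
replaced by a polynomial in $x$. This is the three-dimensional setting of
\cite{OY,ACR}.
\end{remark}

\subsection{Summary of applications}\label{sec:applications}

\subsubsection{}\label{sec:folded}

Let $H$ be $SO(N)$ or $USp(N)$. Then $\cI=\{\pm1,\ldots,\pm n\}$, together
with $0$ if $N$ is odd, and $e_{-j}=-e_j$. The minimal operator has
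expectation value
\[ \vev T\coloneqq\sum_{w=\pm e_i}e^{w\cdot b}\,\Zl(w)+Z_0(a), \]
where $Z_0\coloneqq0$ for $SO(N)$, while for $USp(N)$
\[ Z_0(a)\coloneqq\frac12\sum_{\gamma=\pm1}
   \frac{P(\gamma)}{\prod_{i=1}^n\big(q+q^{-1}-\gamma(e^{a_i}+e^{-a_i})\big)}. \]

For $\ell$ copies of $T$ and a sector $v\in\bZ^n$, an orientifold folds the
quiver of \S\ref{sec:quiver} in half (cf.\ \cite{HOY2}). The result has nodes
$k=1,\ldots,\ell$, with
\[ \dim V_k=k-\sum_{i=1}^n\max(0,|v_i|+k-\ell). \]
The space $W_k\subset\bC^N$ is spanned by the weight vectors with
$e_j\cdot v=k-\ell$. Thus $W_\ell$ inherits a bilinear form from $\bC^N$, and
we give $V_\ell$ a non-degenerate form of the opposite symmetry, with isometry
group $\sG_\ell$. Set $V_F\coloneqq V_\ell$ and
\begin{align*}
  \sG&\coloneqq\sG_\ell\times\prod_{k=1}^{\ell-1}\GL(V_k),\\
  R&\coloneqq\Hom(W_\ell,V_\ell)\oplus
  \bigoplus_{k=1}^{\ell-1}T^*\Hom(V_k,V_{k+1})\oplus T^*\Hom(W_k,V_k).
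\end{align*}
The index $Z^s(v)$ is defined by \eqref{eq:index}, with $\zeta_k=s_{k+1}-s_k$
for $k<\ell$, and with a sum over both components of $\sG$ if $\sG_\ell$ is
orthogonal (see \S\ref{sec:components}). It is zero by definition if
$\dim V_\ell<0$, or if $H=SO(N)$ and $\dim V_\ell$ is odd.

\subsubsection{}\label{thm:BCD}

\begin{theorem}[Orthogonal and symplectic gauge groups]
For all $\ell$, all distinct $s_1,\ldots,s_\ell$ and all $P$,
\[ \vev T^{*\ell}=\sum_{v\in\bZ^n}e^{v\cdot b}\,\Zl(v)\,Z^s(v). \]
\end{theorem}

In particular, the index depends neither on $s$ nor on the direction in which
$\eta$ perturbs $\zeta$ at the node $V_\ell$.

\subsubsection{}

\begin{remark}
For $SU(2)$ with four flavors, the bubbling factors predicted by the AGT
correspondence differ from the JK residues by ``extra terms''
\cite{IOT,BDM2,AS}. The predicted minimal operator has the form
$\vev{T_\Box}*\vev{T_{\abox}}+\kappa$, where $\kappa$ depends only on $m$ and
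$\epsilon$, and higher charges are its Moyal powers. By
Theorem~\ref{thm:main} and the binomial theorem, the bubbling factor of the
$p$-th power is
\[ \sum_{j=0}^p\binom pj\kappa^{p-j}Z_j^{\mathrm{alt}}(v), \]
where $Z_j^{\mathrm{alt}}$ is the index for $2j$ operators in alternating
order. Thus the extra terms at every charge are themselves JK residues of
lower charge. We do not derive $\kappa$ from the quantum mechanics at
$\zeta=0$, and we make no claim about the enlarged quivers of \cite{AS}.
\end{remark}

\subsection{Notation and conventions}

\subsubsection{}

We assume that $q,e^{a_1},\ldots,e^{a_n}$ are multiplicatively independent.
The resulting identities are identities of meromorphic functions, and so
extend to all other values. Our $\epsilon$ is the $\epsilon_+$ of
\cite{HOY1}.

We identify a vector space carrying a semisimple operator with its {\it
character}, the formal sum of its eigenvalues in the group ring
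$\bZ[\bC^\times]$. The operations $(-)^\vee$ and $\psi^2$ invert and square
all eigenvalues, respectively.

For labels $u$ and $t$, let $\sgn(u,t)$ be the sign of $s_t-s_u$, which is
$+1$ when $u$ comes after $t$. The indicator vector of a set $S$ of labels is
$\one_S$, and $\omega_k\coloneqq\one_{\{1,\ldots,k\}}$.

\section{Background and setup}

\subsection{Jeffrey--Kirwan residues}\label{sec:JK}

\subsubsection{}

Let $R_0$ be a representation of a torus $\sT$ whose weights $\rho$ span
$\ft^*$ and lie in an open half-space. Let $\eta\in\ft^*_\bR$ avoid all
hyperplanes spanned by weights. The JK residue is a linear functional on germs
$h(\phi)/\prod_\rho\rho(\phi)$, with $h$ holomorphic at $0\in\ft$. The only
property that we need is the formula \cite{BV,SV}
\begin{equation}\label{eq:toric}
  \JK_\eta\frac{h}{\prod_\rho\rho}=\int_Yh,\qquad
  Y\coloneqq\Big\{x\in R_0:\sum_\rho|x_\rho|^2\rho=\eta\Big\}\Big/\sT_c.
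\end{equation}
Here $\sT_c$ is the compact torus and $Y$ is a compact toric orbifold. On the
right, a weight stands for the first Chern class of its associated line
bundle. This formula applies equally to degenerate poles.

\subsubsection{}\label{sec:components}

Let $(\sG,R,\zeta)$ be as in \S\ref{sec:quiver} or \S\ref{sec:folded}. For
the identity component of $\sG$, put $g_0=1$. For the other component, if
there is one, let $g_0$ be a reflection. In either case let $\sT$ be a maximal
torus of the centralizer of $g_0$, and let $\sW\coloneqq N_\sG(g_0\sT)/\sT$.
In agreement with the Weyl integration formula, the index is the sum over the
components of
\[ \frac1{|\sW|}\sum_{g\in g_0\sT}\JK_{g,\eta}I. \]
Every semisimple element of the component is conjugate into $g_0\sT$. If
$g\in g_0\sT$ has centralizer $\sC$, then $\sT$ is a maximal torus of $\sC$.
By conjugacy of maximal tori, $g$ therefore has $|\sW|/|\sW_\sC|$ conjugates
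in $g_0\sT$, where $\sW_\sC\coloneqq N_\sC(\sT)/\sT$.

\subsubsection{}\label{sec:half-space}

The factors in the denominator of $I(ge^\phi)$ which vanish at $\phi=0$
correspond to the $\sT$-weights of the fixed subspace
$R_0\coloneqq R^{\hat g}$. These weights lie in an open half-space. Indeed,
choose a homomorphism $\theta\colon\bC^\times\to\bR$ with $\theta(q)=-1$ and
$\theta(e^{a_i})=0$. Applied to $g_0^{-1}g\in\sT$, it gives a vector
$\xi\in\ft_\bR$. Since $\theta$ kills the eigenvalues of $g_0$, every weight
$\rho$ of $R_0$ satisfies $\rho(\xi)=1$.

So $\JK_{g,\eta}I\coloneqq\JK_\eta I(ge^\phi)$ is defined whenever these
weights span $\ft^*$, which happens for finitely many $g$. Otherwise it is
zero by definition.

\subsection{A fixed point formula}

\subsubsection{}

\begin{definition}
Fix a maximal compact subgroup $\sK\subset\sG$ containing $g_0$ and $\sT_c$.
Let $\mu_\bC\colon R\to\fg^*$ and $\mu_\bR\colon R\to\fk^*$ be the complex and
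real moment maps, with $\mu_\bR$ normalized to restrict to
$\sum_\rho|x_\rho|^2\rho$ on the torus. A point $x\in\mu_\bC^{-1}(0)$ is {\it
polystable} if its $\sG$-orbit meets $\mu_\bR^{-1}(\zeta)$.

A {\it fixed pair} $(g,x)$ consists of a polystable $x$ and a semisimple
$g\in\sG$ with $\hat gx=x$. Its {\it tangent character} is the
$\hat g$-character
\[ \cT\coloneqq R-(1+q^2)\fg. \]
We write $\ehat(\cT)\coloneqq q^{\frac12\rank\cT}\det_\cT(1-\hat g^{-1})$, and
$\Aut(g,x)$ for the stabilizer of the pair in $\sG$.
\end{definition}

\subsubsection{}\label{prop:localization}

\begin{proposition}
Suppose that, for every fixed pair $(g,x)$, the stabilizer of $x$ is finite
and $\cT$ does not contain the eigenvalue $1$. Then, for every generic $\eta$
sufficiently close to $\zeta$,
\[ Z^s(v)=\sum_{(g,x)/\sG}\frac1{|\Aut(g,x)|}\cdot
   \frac{\det P(g|_{V_F})}{\ehat(\cT)}. \]
\end{proposition}

The hypothesis concerns only the zero locus of $\mu_\bC$. Elsewhere in $R$,
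strictly semistable points are allowed.

\begin{proof}
Fix $g\in g_0\sT$, with centralizer $\sC$, and let
$\sK_\sC\coloneqq\sK\cap\sC$. If the weights of $R_0$ do not span $\ft^*$,
then every point of $R_0$ has infinite stabilizer, and $g$ contributes to
neither side. Assume that they do span.

Let $E\coloneqq(q^2\fg^*)^{\hat g}$, so that $\mu_\bC$ maps $R_0$ to $E$.
Write $e(-)$ for the product of the $\sT$-weights. Separating the factors of
\eqref{eq:integrand} which vanish at $g$, we get
\[ I(ge^\phi)=h(\phi)\,\frac{e(\fc/\ft)\,e(E)}{e(R_0)}, \]
where $h$ is holomorphic and $h(0)$ is the product of the other factors. If
$g$ belongs to a fixed pair, then $h(0)=\det P(g|_{V_F})/\ehat(\cT)$. By
\eqref{eq:toric},
\begin{equation}\label{eq:local}
  \JK_{g,\eta}I=\int_Yh\cdot e(\fc/\ft)\,e(E).
\end{equation}

\subsubsection{}\label{sec:kempf-ness}

We describe the set
$\cZ\coloneqq R_0\cap\mu_\bC^{-1}(0)\cap\mu_\bR^{-1}(\zeta)$. It is compact,
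because $\mu_\bR$ is proper on $R_0$ by \S\ref{sec:half-space}.

Let $\Delta$ be the maximal compact subgroup of the Zariski closure of the
group generated by $\hat g$. It has the same fixed vectors as $\hat g$, and
both moment maps are $\Delta$-equivariant. Hence
$\mu_\bR(R_0)\subset\fk_\sC^*$. For a fixed pair $(g,x)$, the Kempf--Ness
function of $x$ on $\sG/\sK$ has a unique minimum, since $x$ has finite
stabilizer. This minimum is $\Delta$-fixed, so it lies in $\sC/\sK_\sC$.
Therefore the $\sC$-orbits of fixed pairs $(g,x)$ correspond bijectively to
the $\sK_\sC$-orbits in $\cZ$, with the same stabilizers.

At a point with finite stabilizer, the hyperk\"ahler moment map
$(\mu_\bC,\mu_\bR)$ is a submersion. Taking $\Delta$-invariants, so is its
restriction $R_0\to E\oplus\fk_\sC^*$. Thus $\cZ/\sK_\sC$ is a compact
orbifold, and its tangent spaces are $\cT^{\hat g}=0$. We conclude that
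\begin{equation}\label{eq:zero-set}
  \cZ=\bigsqcup_x\sK_\sC/\Aut(g,x)
\end{equation}
is a finite union of orbits.

\subsubsection{}

Let $U\coloneqq\fk_\sC/\operatorname{Lie}\sT_c$, so that $\fc/\ft=U\oplus iU$.
On $Y$, the map $\mu_\bC$ is a section of $E$, and the non-toral part of
$\mu_\bR$ is a section of $iU$. Their common zero locus is
\[ \{x\in R_0:\mu_\bC(x)=0,\ \mu_\bR(x)=\eta\}/\sT_c. \]
By properness and Ehresmann's theorem, for $\eta$ close to $\zeta$ this locus
is cut out transversally and is diffeomorphic to $\cZ/\sT_c$. By
\eqref{eq:zero-set}, it is a union of finite quotients of the flag manifold
$\sK_\sC/\sT_c$, and its tangent bundle is $U$.

Orientations may be compared at $\eta=\zeta$, near the zero locus. There the
complex suborbifold $\{\mu_\bC=0\}$ has tangent bundle $\fc/\ft=U\oplus iU$.
The summand $iU$ is normal to the zero locus, and the derivative of $\mu_\bR$
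on it is a definite form. So the same complex orientation of $U\oplus iU$
occurs in the tangent bundle and in the Euler class, and no sign arises. Hence
\eqref{eq:local} equals
\[ \int_{\cZ/\sT_c}h\cdot e(U)=h(0)\sum_x\frac{|\sW_\sC|}{|\Aut(g,x)|}, \]
because $e(U)$ has top degree and $\sK_\sC/\sT_c$ has Euler characteristic
$|\sW_\sC|$. Now sum over $g$, and use the count of conjugates in
\S\ref{sec:components}.
\end{proof}

\subsection{Quiver representations}

\subsubsection{}

By a {\it representation} we mean a point of $\mu_\bC^{-1}(0)$ for a framed
quiver of type $A_{\ell-1}$, with arbitrary dimensions $\dim V_k$ and with
framing lines at nodes $p_i\in[0,\ell]$. Its {\it weight} is the vector
$\nu\in\bZ^\ell$ determined by \eqref{eq:ranks} and $V_\ell=0$. Let
\[ M_k\coloneqq W_k\oplus V_{k-1}\oplus V_{k+1}. \]
The arrows at the node $k$ are maps $M_k\to V_k$ and $V_k\to M_k$. The
equation $\mu_\bR=\zeta$ forces the first to be surjective if $\zeta_k>0$, and
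the second to be injective if $\zeta_k<0$.

A {\it grading} is a semisimple operator on each $V_k$ and $W_k$ such that
every arrow maps the $z$-eigenspace to the $q^{-1}z$-eigenspace, for all $z$.
So a fixed pair is a graded polystable representation whose framing lines have
eigenvalues $e^{a_i}$.

\subsubsection{}\label{sec:quiver-facts}

We use the following standard facts.
\begin{enumerate}[label=(\alph*)]
\item \cite{King,Nakajima94} A polystable representation is the direct sum of
  one stable framed representation and of stable unframed representations
  satisfying $\sum_k\zeta_k\dim V_k=0$. Stable framed representations have
  trivial stabilizer. If they exist, their moduli space is smooth of dimension
  $\dim R-2\dim\sG$.
\item \cite[Lemma 1]{CB} The dimension vector of a stable unframed
  representation is a positive root, and it determines the representation. A
  positive root equals $1$ on the nodes $t\le k<u$, for some $t<u$, and $0$
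  elsewhere. For this root, the condition in (a) reads $s_t=s_u$.
\item \cite{Maffei,Nakajima03} Suppose that the $s_t$ are distinct. The {\it
  reflection functor} at $k$ is a bijection from stable representations with
  data $(\nu,s)$ to stable representations with the $k$-th and $(k+1)$-th
  entries of both $\nu$ and $s$ exchanged. It replaces $V_k$ by
  $\widetilde V_k\coloneqq\ker(M_k\to V_k)$ if $\zeta_k>0$, or by
  $\widetilde V_k\coloneqq\operatorname{coker}(V_k\to M_k)$ if $\zeta_k<0$,
  and keeps all other spaces.
\end{enumerate}
In (c), the natural inclusion or projection is one of the new arrows. So
reflection functors preserve gradings, and at the level of characters
\begin{equation}\label{eq:reflection}
  M_k=q^{\sigma}V_k+q^{-\sigma}\widetilde V_k,\qquad
  \sigma\coloneqq\operatorname{sign}\zeta_k=\sgn(k,k+1).
\end{equation}

\section{The Moyal product formula}

\subsection{Tautological and tangent weights}

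\subsubsection{}

In this section the $s_t$ are distinct, and we prove Theorem~\ref{thm:main}.
There are three ingredients:
\begin{itemize}
\item (Lemma~\ref{lem:column}) the characters of stable representations with
  one framing line;
\item (Lemma~\ref{lem:tangent}) the contribution of two such representations
  to the tangent character;
\item (Lemma~\ref{lem:moyal}) the expansion of a Moyal product.
\end{itemize}

\subsubsection{}\label{lem:column}

\begin{lemma}
Consider stable representations with a single framing line, at the node $p$
and with eigenvalue $1$. One of weight $c$ exists if and only if
$c\in\{0,1\}^\ell$ and $\sum_tc_t=p$. It is then unique, and it has a unique
grading. Denoting it by $X(c)$, its characters are
\begin{equation}\label{eq:column}
  V_k=\chi(c-\omega_k),\qquad 0\le k\le\ell.
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{eq:ranks}, we have $\sum_tc_t=p$ and
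$\dim R-2\dim\sG=\sum_t(c_t-c_t^2)$. This is negative unless
$c\in\{0,1\}^\ell$. Any such $c$ can be permuted into $\omega_p$, for which all
$V_k$ vanish. So existence, uniqueness and a grading are provided by
\S\ref{sec:quiver-facts}(c). The grading is unique because the stabilizer is
trivial.

For $c=\omega_p$, the walk $c-\omega_k$ is monotone, so both sides of
\eqref{eq:column} vanish. It remains to show that \eqref{eq:column} is
compatible with the reflection at any node $k$. Exchanging the labels $k$ and
$k+1$ in both $c$ and $s$ does not change the walk $c-\omega_{k'}$ for
$k'\ne k$. For the node $k$ itself, put
\[ S\coloneqq\{1,\ldots,k-1\},\quad S_1\coloneqq S\cup\{k\},\quad
   S_2\coloneqq S\cup\{k+1\},\quad S_{12}\coloneqq S_1\cup S_2. \]
By \eqref{eq:reflection}, we must prove that
\begin{equation}\label{eq:exchange}
  \delta_{k,p}+\chi(c-\one_S)+\chi(c-\one_{S_{12}})
  =q^{\sigma}\chi(c-\one_{S_1})+q^{-\sigma}\chi(c-\one_{S_2}).
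\end{equation}

\subsubsection{}

Consider a walk $\delta$ with steps in $\{0,\pm1\}$, ending at $d$. If the step
$t$ traverses $[y,y+1]$, then $d-2y-1=\sum_u\sgn(u,t)\delta_u$. The number of
downward traversals of $[y,y+1]$ is $n_y(\delta)+1$ if $d\le y<0$, and is
$n_y(\delta)$ otherwise. Hence, for any set $J$ of labels,
\[ \chi(c-\one_J)=D_J-[\,|J|-p\,]_+,\qquad
   D_J\coloneqq\sum_{t\in J,\ c_t=0}q^{\sum_u\sgn(u,t)(c-\one_J)_u}. \]
Here $[m]_+\coloneqq q^{m-1}+q^{m-3}+\cdots+q^{1-m}$ for $m>0$, and
$[m]_+\coloneqq0$ otherwise. Since
\[ [m-1]_++[m+1]_+=(q+q^{-1})[m]_++\delta_{m,0}, \]
the identity \eqref{eq:exchange} is equivalent to
\[ D_S+D_{S_{12}}=q^{\sigma}D_{S_1}+q^{-\sigma}D_{S_2}. \]
We check this separately for each label $t$. The term $t=k$ occurs only in
$D_{S_{12}}$ and $D_{S_1}$, with ratio $q^{-\sgn(k+1,k)}=q^\sigma$. The term
$t=k+1$ occurs only in $D_{S_{12}}$ and $D_{S_2}$, with ratio $q^{-\sigma}$.
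For $t\in S$, put $x\coloneqq\sgn(k,t)$ and $y\coloneqq\sgn(k+1,t)$. Then we
need
\[ 1+q^{-x-y}=q^{\sigma-x}+q^{-\sigma-y}. \]
If $x=y$, both sides equal $q^{-x}(q+q^{-1})$. If $x\ne y$, then $s_t$ lies
between $s_k$ and $s_{k+1}$, so that $x=\sigma=-y$ and both sides equal $2$.
\end{proof}

\subsubsection{}\label{lem:tangent}

For graded representations $X=(V,W)$ and $X'=(V',W')$, define
\begin{align*}
  \cB(X,X')\coloneqq{}&q\sum_k\big(V_kW_k'^\vee+W_kV_k'^\vee
    +V_kV_{k+1}'^\vee+V_{k+1}V_k'^\vee\big)\\
  &-(1+q^2)\sum_kV_kV_k'^\vee.
\end{align*}
This is bi-additive and satisfies $\cB(X',X)=q^2\cB(X,X')^\vee$. The tangent
character of a fixed pair $X$ is $\cB(X,X)$.

\begin{lemma}
$\cB(X(c),X(c'))=q\,\chi(c-c')$.
\end{lemma}

\begin{proof}
By \eqref{eq:reflection}, the terms of $\cB$ involving $V_k$ or $V_k'$ are
\[ q(V_kM_k'^\vee+M_kV_k'^\vee)-(1+q^2)V_kV_k'^\vee
   =q\big(q^\sigma V_k\widetilde V_k'^\vee+q^{-\sigma}\widetilde V_kV_k'^\vee\big). \]
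This is unchanged by exchanging $V$ with $\widetilde V$ and $\sigma$ with
$-\sigma$. So $\cB$ is invariant under reflecting both arguments, and so is
the walk $c-c'$. We may therefore assume that $c'=\omega_{p'}$ for some $p'$.
Then all $V_k'$ vanish, and $\cB=qV_{p'}=q\,\chi(c-\omega_{p'})$ by
\eqref{eq:column}.
\end{proof}

\subsection{Putting everything together}

\subsubsection{}\label{lem:moyal}

The next lemma holds for all the groups $H$ of \S\ref{sec:parameters}. For
cocharacters $w=(w_1,\ldots,w_\ell)$ with sum $v$, let
\[ a^{(t)}\coloneqq a+\epsilon\sum_u\sgn(u,t)\,w_u. \]
Iterating \eqref{eq:moyal}, the ordered Moyal product of functions
$e^{w_t\cdot b}F_t(a)$ is $e^{v\cdot b}\prod_tF_t(a^{(t)})$.

\begin{lemma}
$\prod_t\Zl(w_t;a^{(t)})=\Zl(v;a)\,Z(w)$.
\end{lemma}

\begin{proof}
Fix a weight $\lambda$ and let $d\coloneqq\lambda\cdot v$. If the step $t$ of
the walk $\lambda\cdot w$ goes from $h$ to $h'$, then
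$\lambda\cdot a^{(t)}=\lambda\cdot a+(d-h-h')\epsilon$. It follows that
$\Lambda_{\lambda,f}(w_t;a^{(t)})$ is the product of
$f(\lambda\cdot a+(d-2y-1)\epsilon)$ over the edges $[y,y+1]$ traversed by this
step. The edges traversed an odd number of times in total are those between
$0$ and $d$, and the product over these edges is $\Lambda_{\lambda,f}(v;a)$.
Hence
\[ \prod_t\Lambda_{\lambda,f}(w_t;a^{(t)})=\Lambda_{\lambda,f}(v;a)
   \prod_yf\big(\lambda\cdot a+(d-2y-1)\epsilon\big)^{2n_y(\lambda\cdot w)}. \]
Multiplying over $(\lambda,f)=(\alpha,f_1)$ and $(e_j,f_2)$ gives
\eqref{eq:Zw}. Only even powers of $f$ remain, so the branches play no role.
\end{proof}

\subsubsection{}\label{sec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be a fixed pair. Since arrows multiply eigenvalues by $q^{-1}$, it
splits as a direct sum over the cosets of $q^\bZ$ in $\bC^\times$, and its
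framing lines lie in distinct summands. Each summand is again polystable.
Conversely, an orthogonal direct sum of solutions of $\mu_\bR=\zeta$ is a
solution. As the $s_t$ are distinct, \S\ref{sec:quiver-facts}(b) excludes
unframed summands, so $X$ has trivial stabilizer. By Lemma~\ref{lem:column},
the fixed pairs are exactly
\[ X=\bigoplus_{i=1}^Ne^{a_i}X(c^{(i)}), \]
where the $c^{(i)}$ are the columns of a $0$--$1$ matrix with column sums $p_i$
and row sums $\nu_t$.

Setting $e_i\cdot w\coloneqq c^{(i)}-\omega_{\ell_-}$ identifies these matrices
with the sequences $w$ such that $w_t\in\Omega_{r_t}$ and $\sum_tw_t=v$. In
particular, no such sequence exists in the sectors where the index was defined
to be zero. Lemmas~\ref{lem:column} and~\ref{lem:tangent} give
\begin{equation}\label{eq:characters}
  V_F=\sum_je^{a_j}\chi(e_j\cdot w),\qquad
  \cT=\sum_\alpha q\,e^{\alpha\cdot a}\chi(\alpha\cdot w).
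\end{equation}
So $\cT$ does not contain the eigenvalue $1$, and
Proposition~\ref{prop:localization} applies.

The eigenvalues of $\cT$ are $e^x$ with
$x=\alpha\cdot a+(\alpha\cdot v-2y)\epsilon$. Since
$n_y(\delta)=n_{-y-1}(-\delta)$, these exponents come in pairs $x$ and
$2\epsilon-x$. Each pair contributes $\sh(x)\sh(2\epsilon-x)$ to $\ehat(\cT)$.
Thus the fixed pair contributes $Z(w)$, which proves \eqref{eq:explicit}.
Formula \eqref{eq:main} follows by expanding its left hand side and applying
Lemma~\ref{lem:moyal}.
\end{proof}

\section{Wall-crossing}

\subsection{The basic commutator}

\subsubsection{}\label{lem:commutator}

Theorem~\ref{thm:main} reduces the wall-crossing problem for every quiver to
the computation of a single commutator. This is a residue at infinity of the
kind studied in \cite{HKY}.

\begin{lemma}
If $P(z)=\sum_{|j|\le N}P_jz^j$, then
\[ \vev{T_\Box}*\vev{T_{\abox}}-\vev{T_{\abox}}*\vev{T_\Box}
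   =(-1)^N(q-q^{-1})\big(P_Ne^{\sum a_i}-P_{-N}e^{-\sum a_i}\big). \]
\end{lemma}

\begin{proof}
For $v=e_i-e_j\ne0$, there is a single sequence $w$, and all of its walks are
monotone. So $Z(w)=1$ in both orders, and these sectors cancel. For $v=0$, by
Theorem~\ref{thm:main} and Example~\ref{ex:basic}, the difference is the sum
of all residues of $I(z)\,dz/z$ on $\bC^\times$. The function \eqref{eq:basic}
has finite limits at $0$ and $\infty$, so this sum is $I(\infty)-I(0)$.
Evaluating the two limits gives the result.
\end{proof}

\subsection{The general wall}

\subsubsection{}

\begin{proof}[Proof of Theorem~\ref{thm:wcf}]
Exchanging two equal factors does not change the left hand side of
\eqref{eq:main}. This proves (i).

For (ii), let $C(\sum a_i)$ denote the commutator in
Lemma~\ref{lem:commutator}. Let $F$ and $F'$ be the Moyal products of the
operators before and after the exchanged pair. Every term $e^{v\cdot b}$ of
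$F$ has the same total charge $\sum_iv_i$, and likewise for $F'$. So
\eqref{eq:moyal} gives
\[ F*C\big(\textstyle\sum a_i\big)*F'=C\big(\textstyle\sum a_i+\epsilon D\big)\cdot(F*F'). \]
Applying \eqref{eq:main} to both sides yields \eqref{eq:wcf}.

For (iii), the prefactor in \eqref{eq:wcf} is non-zero, so we must decide when
$Z'(v)\ne0$. A sequence $w$ of the remaining $\ell-2$ steps with sum $v$
exists if and only if $\sum_i|v_i|\le\ell-2$. By parity, this is the condition
$\sum_i|v_i|<\ell$. It remains to exclude cancellation in
\eqref{eq:explicit}. Specialize to $\epsilon=0$, to generic purely imaginary
$a$, and to non-zero real masses which come in pairs $\pm m$. Then
\[ \sh(\alpha\cdot a)\sh(-\alpha\cdot a)>0,\qquad \sh(a_j-m)\sh(a_j+m)<0. \]
So the denominator of each $Z(w)$ is positive, and its numerator is a product
of $\dim V_F$ factors of sign $(-1)^N$. All terms therefore have the same
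sign.
\end{proof}

\section{Example: orthogonal and symplectic gauge groups}

\subsection{The unfolded quiver}

\subsubsection{}

We now prove Theorem~\ref{thm:BCD}. Put $t'\coloneqq2\ell+1-t$ and
$s_{t'}\coloneqq s_t$ for $1\le t\le\ell$. Put $V_{2\ell-k}\coloneqq V_k^\vee$,
and place the framing line $j\in\cI$ at the node
$p_j\coloneqq\ell+e_j\cdot v$. This is the quiver of \S\ref{sec:quiver} for
$\ell$ copies of $T_{\abox}$ and $\ell$ copies of $T_\Box$, so $\nu_t=N-1$ and
$\nu_{t'}=1$.

The {\it dual} of a representation is obtained by reversing the quiver and
transposing all arrows, with signs chosen to preserve the equation
$\mu_\bC=0$. A point of the folded space $R$ is the same as a self-dual
representation with the given forms on $V_\ell$ and $W_\ell$. On such a
representation, the moment map equations at mirror nodes are transposes of
each other. So the folded and unfolded equations are equivalent, and a folded
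fixed pair is a self-dual fixed pair of the unfolded quiver.

The parameter $s$ lies on the $\ell$ walls $s_t=s_{t'}$. Perturb each $s_{t'}$
slightly, so that $t$ and $t'$ are adjacent in the ordering, and use this
ordering to define $X(c)$ and $\chi$. Let $c^\circ\coloneqq\omega_\ell$. It has
$(c_t,c_{t'})=(1,0)$ for every $t\le\ell$. Let $c^t$ be obtained from $c^\circ$
by changing the $t$-th pair to $(0,1)$.

\subsubsection{}\label{lem:on-wall}

\begin{lemma}
For the unperturbed parameter $s$:
\begin{enumerate}[label=(\roman*)]
\item the stable representations with one framing line are the $X(c)$ such
  that $(c_t,c_{t'})\ne(0,1)$ for all $t\le\ell$;
\item the unframed stable representations allowed in
  \S\ref{sec:quiver-facts}(a) are $S_1,\ldots,S_\ell$, where $S_t$ is $X(c^t)$
  with its framing forgotten.
\end{enumerate}
\end{lemma}

\begin{proof}
A stable representation stays stable under every small perturbation, so it is
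some $X(c)$. Suppose that $(c_t,c_{t'})=(0,1)$. Then the walk $c-c^\circ$ has a
downward step at $t$ and an upward step at $t'$. The two perturbations of
$s_{t'}$ take these steps in opposite orders, and give different values of
$V_\ell=\chi(c-c^\circ)$. This contradicts the uniqueness of the grading, so
$X(c)$ is not stable.

In all cases $X(c)$ is semistable. By \S\ref{sec:quiver-facts}(b), its
unframed Jordan--H\"older factors have the roots $[t,t')$ as dimension
vectors, say with multiplicities $k_t$. The weight of its framed factor is
then obtained from $c$ by adding $(k_t,-k_t)$ to the $t$-th pair. This weight
lies in $\{0,1\}^{2\ell}$, so $k_t\le1$, and $k_t=0$ unless
$(c_t,c_{t'})=(0,1)$. This proves (i). For $c=c^t$ it shows that the factors
are $X(c^\circ)$, which has $V=0$, and $S_t$. Together with the uniqueness in
\S\ref{sec:quiver-facts}(b), this proves (ii).
\end{proof}

\subsubsection{}\label{lem:folded-fixed}

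\begin{lemma}
Folded fixed pairs are indexed by the following data:
\begin{itemize}
\item a sequence $w=(w_1,\ldots,w_\ell)$ with sum $v$, where each $w_t$ is
  some $\pm e_i$ or, only if $H=USp(N)$, zero;
\item a sign $\gamma_t$ for each $t$ in the set $O\coloneqq\{t:w_t=0\}$.
\end{itemize}
The corresponding unfolded representation is
\begin{equation}\label{eq:folded-fixed}
  X=\bigoplus_{j\in\cI}e^{a_j}X(c^{(j)})\oplus\bigoplus_{t\in O}S_t.
\end{equation}
Here the $t$-th pair of $c^{(j)}$ is $(1,1)$, $(1,0)$ or $(0,0)$ according as
$e_j\cdot w_t$ is $1$, $0$ or $-1$, and $S_t$ is graded so that its eigenvalue
at the node $\ell$ is $\gamma_t$. The stabilizer of $X$ in $\sG$ is
$\{\pm1\}^O$, and it preserves the grading.
\end{lemma}

\begin{proof}
The $e^{a_j}$ lie in distinct cosets of $q^\bZ$. So, as in
\S\ref{sec:main-proof}, an unfolded fixed pair is a sum of stable
representations $e^{a_j}X(c^{(j)})$ and of $k_t$ copies of each $S_t$. The
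conditions $\nu_t=N-1$ and $\nu_{t'}=1$ say that
\[ k_t+\#\{j:c^{(j)}_t=0\}=1=k_t+\#\{j:c^{(j)}_{t'}=1\}. \]
If $k_t=1$, then every column has $t$-th pair $(1,0)$, and we set $w_t=0$. If
$k_t=0$, then by Lemma~\ref{lem:on-wall} one column $j$ has the pair $(1,1)$,
one column has $(0,0)$, and all others have $(1,0)$. Duality exchanges the
columns $j$ and $-j$, and exchanges the pairs $(1,1)$ and $(0,0)$. So in the
self-dual case the second column is $-j$. In particular $j\ne0$, and we set
$w_t=e_j$. The column sums $p_j$ give $\sum_tw_t=v$.

It remains to find the self-dual structures on \eqref{eq:folded-fixed}. The
summands indexed by $j$ and $-j$ are dual to each other, and the pairing
between them is determined by the framing. The summand $j=0$, if present, has
$V=0$. Each $S_t$ is isomorphic to its dual, by uniqueness. As it occurs only
once, it must be paired with itself. Its space at the node $\ell$ is a line,
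so this is possible exactly when $V_\ell$ is orthogonal, that is, when
$H=USp(N)$. By Schur's lemma the pairing on $S_t$ is unique up to isomorphism,
and its isometries are $\pm1$. The grading of $S_t$ is determined by its
eigenvalue at the node $\ell$, and it preserves the pairing exactly when this
eigenvalue is $\pm1$.
\end{proof}

\subsection{The tangent character}

\subsubsection{}

We compute $\cB(X,X)$ for \eqref{eq:folded-fixed}. The walks
$c^{(j)}-c^{(i)}$ and $(e_j-e_i)\cdot w$ traverse the same edges. So, by
Lemma~\ref{lem:tangent}, the framed summands contribute
\[ \sum_{i\ne j}q\,e^{a_j-a_i}\chi\big((e_j-e_i)\cdot w\big). \]
The walk $c^t-c^\circ$ is a single excursion of length two, and
$\rho_t\coloneqq\chi(c^t-c^\circ)$ equals $q$ or $q^{-1}$. By
Lemma~\ref{lem:on-wall}(ii), at the level of characters,
\[ S_t=\gamma_t\rho_t^{-1}\big(X(c^t)-X(c^\circ)\big). \]
Inserting this excursion at height $h$ into a walk ending at $d$ increases
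$\chi$ by $q^{d-2h}\rho_t$. Hence, for $t\in O$, Lemma~\ref{lem:tangent} gives
\[ \cB\big(S_t,e^{a_j}X(c^{(j)})\big)
   =\gamma_t\rho_t^{-1}e^{-a_j}q\big(\chi(c^t-c^{(j)})-\chi(c^\circ-c^{(j)})\big)
   =\gamma_t\,q\,e^{-a_j^{(t)}}. \]
For $u\ne t$, we have $\chi(c^t-c^u)=\chi(c^t-c^\circ)+\chi(c^\circ-c^u)$, so
$\cB(S_t,S_u)=0$. Finally,
$\cB(S_t,S_t)=-q(\rho_t+\rho_t^{-1})=-(1+q^2)$. Using the symmetry of $\cB$ and
$a_{-j}=-a_j$, we obtain
\begin{equation}\label{eq:unfolded-tangent}
  \cB(X,X)=\sum_{i\ne j}q\,e^{a_j-a_i}\chi\big((e_j-e_i)\cdot w\big)
  +\sum_{t\in O}\Big(2\gamma_t\,q\sum_je^{a_j^{(t)}}-(1+q^2)\Big).
\end{equation}

\subsubsection{}

\begin{proof}[Proof of Theorem~\ref{thm:BCD}]
Let $\varsigma\coloneqq1$ for $USp(N)$ and $\varsigma\coloneqq-1$ for $SO(N)$.
The Lie algebra of $\sG_\ell$ has character
$\frac12(V_\ell^2-\varsigma\psi^2V_\ell)$. Every other summand of the folded
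$R$ or $\fg$ occurs twice in the unfolded one. Therefore
\[ \cT=\tfrac12\cB(X,X)+\tfrac{\varsigma}2(1+q^2)\psi^2V_\ell,\qquad
   V_\ell=\sum_je^{a_j}\chi(e_j\cdot w)+\sum_{t\in O}\gamma_t. \]
We substitute \eqref{eq:unfolded-tangent}.
\begin{itemize}
\item The terms with $i\ne-j$ run twice over the roots of $H$ which are not of
  the form $2e_j$.
\item Doubling all steps of a walk gives
  $\chi(2\delta)=(q+q^{-1})\psi^2\chi(\delta)$. So the terms with $i=-j$
  combine with the framed part of $\psi^2V_\ell$ into
  $\frac{1+\varsigma}2\,q\,e^{2a_j}\chi(2e_j\cdot w)$. They survive exactly for
  $USp(N)$, where $2e_j$ is a root.
\item If $O\ne\emptyset$ then $\varsigma=1$, and $\gamma_t^2=1$, so the
  constant terms cancel.
\end{itemize}
The result is
\[ \cT=\sum_\alpha q\,e^{\alpha\cdot a}\chi(\alpha\cdot w)
   +\sum_{t\in O}\gamma_t\,q\sum_je^{a_j^{(t)}}. \]
This does not contain the eigenvalue $1$, and all stabilizers are finite by
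Lemma~\ref{lem:folded-fixed}. So Proposition~\ref{prop:localization} applies.

The first sums in $V_\ell$ and in $\cT$ are those of \eqref{eq:characters},
and they contribute $Z(w)$. Each $t\in O$ contributes the factor
\[ \frac12\cdot\frac{P(\gamma_t)}
   {\prod_{i=1}^n\big(q+q^{-1}-\gamma_t(e^{a_i^{(t)}}+e^{-a_i^{(t)}})\big)}, \]
where the $\frac12$ comes from the stabilizer. Summing over the signs,
\[ Z^s(v)=\sum_wZ(w)\prod_{t:\,w_t=0}Z_0(a^{(t)}). \]
By Lemma~\ref{lem:moyal}, the product of the right hand side with $\Zl(v)$ is
the coefficient of $e^{v\cdot b}$ in $\vev T^{*\ell}$.
\end{proof}

\phantomsection
\end{document}
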